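\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Exponential convergence of Lax-Oleinik type operators]{A short proof of the exponential convergence of Lax-Oleinik type operators for time-periodic Lagrangian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wang and Yan proved that their Lax-Oleinik type operators converge
exponentially when the Aubry set of a time-periodic positive definite
Lagrangian is one hyperbolic 1-periodic orbit. We give a short proof of
this theorem. Hyperbolicity enters through one inequality for the
derivative of the Poincar\'e map, and both bounds on the error follow
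from cutting one minimizer into three pieces. Weak KAM solutions,
invariant manifolds and linearization theorems are not needed.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{WY1} Wang and Yan attached a convergent family of Lax-Oleinik
type operators to every time-periodic positive definite Lagrangian. In
\cite{WY2} they showed that the convergence is exponential if the Aubry
set is one hyperbolic 1-periodic orbit. The purpose of this paper is to
derive the latter theorem directly from the basic properties of
minimizers.

Let $M$ be a closed connected Riemannian manifold of dimension $m$, with
distance $d$. We write $\N=\{0,1,2,\dots\}$, and $[t]$ for the class of
$t\in\R$ in $\mathbb{S}^1=\R/\Z$. Let $L:TM\times\R\to\R$ be a
$C^\infty$ Lagrangian subject to Mather's conditions \cite{Mat91}:

\begin{itemize}
\item[(H1)] \textbf{Periodicity}. $L(x,v,t+1)=L(x,v,t)$.
\item[(H2)] \textbf{Positive Definiteness}. The Hessian of $L$ in $v$ is
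positive definite at every point.
\item[(H3)] \textbf{Superlinear Growth}. $L(x,v,t)/\|v\|_x\to+\infty$ as
$\|v\|_x\to+\infty$, uniformly in $(x,t)$.
\item[(H4)] \textbf{Completeness}. Every solution of the Euler-Lagrange
equation extends to $\R$.
\end{itemize}

As in \cite{WY2}, a constant is added to $L$ so that the Ma\~n\'e
critical value $c(L)$ is zero. For $t<t'$ and $x,y\in M$ put
\[
F_{t,t'}(y,x)=\inf_\gamma A(\gamma),\qquad
A(\gamma)=\int_t^{t'}L(\gamma(s),\dot\gamma(s),s)\,ds,
\]
where $\gamma:[t,t']\to M$ runs over the continuous piecewise $C^1$
curves from $y$ to $x$. The Peierls barrier \cite{Mat93} is
\[
h_{[t],[t']}(y,x)=\liminf_{k\in\N,\ k\to+\infty}F_{t,t'+k}(y,x).
\]
For $u\in C(M,\R)$ let $T_0u=u$ and
$T_tu(x)=\inf_{y\in M}\big(u(y)+F_{0,t}(y,x)\big)$, $t>0$. The operators
$T_n$, $n\in\N$, form the Lax-Oleinik semigroup (L-O semigroup for
short). It converges for time-independent Lagrangians \cite{Fat}, but
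may fail to do so for time-periodic ones \cite{FM}. This is the reason
for the following definition.

\begin{definition}[new L-O operator, \cite{WY1}]
For $n\in\N$, $u\in C(M,\R)$ and $(x,\tau)\in M\times[0,1]$, let
\[
U^u_n(x,\tau)=\tilde T^\tau_nu(x)=\min_{k\in\N,\ n\le k\le2n}T_{k+\tau}u(x).
\]
\end{definition}

The limit of $U_n^u$ was identified in \cite{WY1} as the function
\[
\bar u(x,[\tau])=\inf_{y\in M}\big(u(y)+h_{0,[\tau]}(y,x)\big).
\]
We take this formula as the definition of $\bar u$ and do not assume the
convergence. The remaining hypothesis is:

\begin{itemize}
\item[(H5)] The Aubry set
$\tilde{\mathcal A}_0\subset TM\times\mathbb{S}^1$ is a single
hyperbolic 1-periodic orbit.
\end{itemize}

Denote this orbit by $(\gamma_p(s),\dot\gamma_p(s),[s])$, where
$p=\gamma_p(0)$. Let $\varphi:TM\to TM$ be the Poincar\'e map, which
sends $(\gamma(0),\dot\gamma(0))$ to $(\gamma(1),\dot\gamma(1))$ for
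each solution $\gamma$ of the Euler-Lagrange equation. Then
$P=(p,\dot\gamma_p(0))$ is a fixed point of $\varphi$, and hyperbolicity
means that
\[
\mu=\min\big\{\,\big|\log|\sigma|\big|\ :\ \sigma\text{ is an eigenvalue of }\varphi'(P)\big\}>0.
\]

We can now state the main theorem of \cite{WY2}, with an explicit range
for the exponent.

\begin{theorem}\label{th}
Let $L$ satisfy {\rm(H1)--(H5)} and let $0<\rho<\mu/2$. Then for each
$u\in C(M,\R)$ there is $K>0$ such that
\[
\sup_{(x,\tau)\in M\times[0,1]}\big|U^u_n(x,\tau)-\bar u(x,[\tau])\big|
\le Ke^{-\rho n},\quad\forall n\in\N.
\]
\end{theorem}

Let us describe the earlier work and what we take from it.

\vskip0.1cm
\noindent I. {\em Results for time-independent Lagrangians}:
\vskip0.1cm

Iturriaga and S\'anchez-Morgado \cite{IS} obtained exponential
convergence of the L-O semigroup for Aubry sets made of finitely many
hyperbolic fixed points. An example in \cite{WY2} shows that this does
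not extend to periodic orbits, for which Chen and Zhu \cite{CZ} have
recently proved that the optimal rate is $1/t$. Ni \cite{Ni} cuts
minimizers near hyperbolic orbits in his work on the vanishing discount
problem, and obtains the local estimates there by variation of
constants.

\vskip0.1cm
\noindent II. {\em Results for time-periodic Lagrangians}:
\vskip0.1cm

The proof in \cite{WY2} treats the two signs of the error separately,
starting from the convergence theorem of \cite{WY1} and a representation
formula for weak KAM solutions. For one sign it localizes minimizers by
a surgery argument and applies a H\"older version of the Hartman-Grobman
theorem. For the other it glues calibrated curves lying on the stable
and unstable manifolds. The resulting exponent is less than $\mu/12$.

S\'anchez-Morgado \cite{SM} proved exponential convergence of $T_tu$ to
a time-periodic solution when $M$ is a torus and the Aubry set is any
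finite union of hyperbolic periodic orbits. His proof also has two
halves, based on H\"older linearization and on invariant manifolds. In
addition it uses a smooth strict critical subsolution and Bernard's
convergence results \cite{Ber}. Wang \cite{Wan} has a related theorem on
closed manifolds, which we know only from the account in \cite{CZ}.

\vskip0.1cm

The idea that the error is governed by the distance from a long
minimizer to the Aubry set comes from \cite{IS,WY2,SM}. We shorten the
argument in two places. First, we consider the set of midpoints of all
minimizers of duration $2n$, and show that its radius eventually shrinks
by a fixed factor each time $n$ increases by one. This needs only the
classical fact that a hyperbolic linear map expands every vector either
forwards or backwards. Second, we compare $F_{0,k+\tau}$ with a quantity
that does not depend on $k$. This gives the convergence and both bounds
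at once.

Section 2 recalls the standard facts on minimizers and proves two
qualitative lemmas. Section 3 contains the proof of Theorem \ref{th}.

\section{Preliminaries}

A curve $\gamma:[t,t']\to M$ is a \emph{minimizer} if
$A(\gamma)=F_{t,t'}(\gamma(t),\gamma(t'))$. Restrictions and integer
time translates of minimizers are minimizers, and for $t<t'<t''$ and
$k\in\Z$ we have
\[
F_{t+k,t'+k}=F_{t,t'},\qquad
F_{t,t''}(y,x)\le F_{t,t'}(y,q)+F_{t',t''}(q,x).
\]
We quote three standard facts, valid for every Lagrangian satisfying
(H1)--(H4) with $c(L)=0$.

\begin{itemize}
\item[(F1)] (Tonelli's theorem and a priori compactness
\cite{Mat91,Ber}.) The infimum defining $F_{t,t'}(y,x)$ is attained.
Minimizers solve the Euler-Lagrange equation, and those of duration at
least $1$ have uniformly bounded speed.

\item[(F2)] (Lipschitz estimate \cite{Ber}.) There is $D>0$ such that,
whenever $t'\ge t+1$,
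\[
|F_{t,t'}(y,x)-F_{t,t'}(y',x')|\le D\big(d(y,y')+d(x,x')\big).
\]

\item[(F3)] (Critical value and Aubry set \cite{Mat91,Mat93,Man,Ber}.)
We have $F_{t,t+k}(x,x)\ge0$ for all integers $k\ge1$. There is an
invariant probability measure $\nu$ of the Euler-Lagrange flow,
supported in $\tilde{\mathcal A}_0$, with $\int L\,d\nu=0$. The
projection of $\tilde{\mathcal A}_0$ to $M\times\mathbb{S}^1$ is
$\{(x,s):h_{s,s}(x,x)=0\}$.
\end{itemize}

From now on (H5) is in force. The measure $\nu$ is then the uniform
measure on the periodic orbit, so $A(\gamma_p|_{[0,1]})=0$. Hence, for
all integers $a<b$, the curve $\gamma_p|_{[a,b]}$ is a minimizer and
$F_{a,b}(p,p)=0$. By (F2),
\begin{equation}\label{2-1}
|F_{a,b}(y,x)|\le D\big(d(y,p)+d(x,p)\big),\quad a,b\in\Z,\ a<b.
\end{equation}
Also, (F3) and (H5) give
\begin{equation}\label{2-2}
h_{[t],[t]}(x,x)\le0\quad\Longrightarrow\quad x=\gamma_p(t).
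\end{equation}

The first lemma could be deduced from Bernard's study of minimizing
orbits \cite{Ber}. We prove it directly, by a recurrence argument of the
kind used by Ma\~n\'e \cite{Man}.

\begin{lemma}\label{le1}
If $\gamma:\R\to M$ is a minimizer on every compact interval, then
$\gamma=\gamma_p$.
\end{lemma}

\begin{proof}
By (\ref{2-1}), the numbers $S_b=A(\gamma|_{[0,b]})$, $b=1,2,\dots$, are
bounded. Choose positive integers $b_i$ with $b_{i+1}-b_i\to+\infty$
such that $S_{b_i}$ converges and $\gamma(b_i)$ converges to some
$q\in M$. By (F2),
\[
F_{b_i,b_{i+1}}(q,q)=S_{b_{i+1}}-S_{b_i}+o(1)\to0.
\]
Thus $h_{0,0}(q,q)\le0$, and $q=p$ by (\ref{2-2}). The same argument in
negative time gives integers $a_i\to-\infty$ with $\gamma(a_i)\to p$.

Fix $t\in\R$ and let $x=\gamma(t)$. For large $i$ we have
$a_i+1\le t<b_i$. Using in turn periodicity, (F2) and the minimality of
$\gamma$, we get
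\begin{align*}
F_{t,t+b_i-a_i}(x,x)
&\le F_{t,b_i}(x,\gamma(b_i))+F_{a_i,t}(\gamma(b_i),x)\\
&\le F_{t,b_i}(x,\gamma(b_i))+F_{a_i,t}(\gamma(a_i),x)+o(1)\\
&=F_{a_i,b_i}(\gamma(a_i),\gamma(b_i))+o(1).
\end{align*}
The last line tends to $0$ by (\ref{2-1}). So $h_{[t],[t]}(x,x)\le0$,
and $x=\gamma_p(t)$ by (\ref{2-2}).
\end{proof}

For each integer $n\ge1$, define
\[
G_n=\big\{(\gamma(0),\dot\gamma(0)):\ \gamma:[-n,n]\to M\text{ is a minimizer}\big\}\subset TM.
\]
Restriction and translation of minimizers show that
\begin{equation}\label{2-3}
P\in G_{n+1}\subset G_n,\qquad\varphi^{\pm1}(G_{n+1})\subset G_n.
\end{equation}

\begin{lemma}\label{le2}
The sets $G_n$ are compact, and every neighborhood of $P$ contains $G_n$
for all large $n$.
\end{lemma}

\begin{proof}
Let $\gamma_z$ be the solution of the Euler-Lagrange equation with
initial condition $z\in TM$ at time $0$. Then $z\in G_n$ if and only if
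\[
A(\gamma_z|_{[-n,n]})=F_{-n,n}(\gamma_z(-n),\gamma_z(n)).
\]
Both sides are continuous in $z$, so $G_n$ is closed. It is bounded by
(F1), hence compact. The sets $G_n$ decrease, and
$\bigcap_nG_n=\{P\}$ by Lemma \ref{le1}. The claim follows.
\end{proof}

\section{Proof of the main result}

For each integer $n\ge1$, let
\[
r_n=\max\{d(x,p):(x,v)\in G_n\}.
\]
Thus $d(\gamma(a),p)\le r_n$ whenever $a\in\Z$ and $\gamma$ is a
minimizer on $[a-n,a+n]$.

\vskip0.2cm

\noindent\emph{Proof of Theorem \ref{th}.} In Step 1 we show that $r_n$
decays exponentially, and in Step 2 that it bounds the error.

\vskip0.1cm

Step 1. We claim that there is $C>0$ such that
\begin{equation}\label{3-1}
r_n\le Ce^{-2\rho n},\quad\forall n\ge1.
\end{equation}
Take a chart of $TM$ in which $P=0\in\R^{2m}$. Let $B=\varphi'(0)$, with
stable and unstable subspaces $E^s$ and $E^u$, and fix $\theta$ with
$e^{-\mu}<\theta<e^{-2\rho}$. The maps $B|_{E^s}$ and $B^{-1}|_{E^u}$
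have spectral radius less than $\theta$, so we may choose norms on $E^s$
and $E^u$ in which they have operator norm at most $\theta$. For
$z=z_s+z_u\in E^s\oplus E^u$ put $\|z\|=\max\{\|z_s\|,\|z_u\|\}$. Then
\[
\|z_s\|\le\theta\|B^{-1}z_s\|\le\theta\|B^{-1}z\|,\qquad
\|z_u\|\le\theta\|Bz_u\|\le\theta\|Bz\|,
\]
that is, $\|z\|\le\theta\max\{\|Bz\|,\|B^{-1}z\|\}$. Since
$\varphi^{\pm1}(z)=B^{\pm1}z+o(\|z\|)$ and $\theta<e^{-2\rho}$, there is
a closed ball $V$ about $0$ in the chart such that
\begin{equation}\label{3-2}
\|z\|\le e^{-2\rho}\max\{\|\varphi(z)\|,\|\varphi^{-1}(z)\|\},
\quad\forall z\in V.
\end{equation}

By Lemma \ref{le2} there is $n_0$ such that $G_n\subset V$ for
$n\ge n_0$. For these $n$ let $R_n=\max_{z\in G_n}\|z\|$. Applying
(\ref{3-2}) to $z\in G_{n+1}$ and using (\ref{2-3}), we find
\[
R_{n+1}\le e^{-2\rho}R_n,\quad\forall n\ge n_0.
\]
The projection $TM\to M$ is Lipschitz on $V$, so $r_n=O(R_n)$. This
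proves (\ref{3-1}).

\vskip0.1cm

Step 2. Let $j\ge1$ and $k\ge2j+1$ be integers, let $\tau\in[0,1]$, and
let $\gamma:[0,k+\tau]\to M$ be a minimizer from $y$ to $x$. Its domain
contains $[0,2j]$ and $[k-2j,k]$, so the points $q=\gamma(j)$ and
$q'=\gamma(k-j)$ lie within distance $r_j$ of $p$. Cutting $\gamma$ at
the times $j$ and $k-j$, and using periodicity in the last piece, we
obtain
\[
F_{0,k+\tau}(y,x)=F_{0,j}(y,q)+F_{j,k-j}(q,q')+F_{0,j+\tau}(q',x).
\]
By (\ref{2-1}) the middle term is at most $2Dr_j$ in absolute value. By
(F2), replacing $q$ and $q'$ by $p$ changes each of the other two terms
by at most $Dr_j$. Hence
\begin{equation}\label{3-3}
\big|F_{0,k+\tau}(y,x)-F_{0,j}(y,p)-F_{0,j+\tau}(p,x)\big|\le4Dr_j.
\end{equation}
Only the first term depends on $k$. Taking the lower limit as
$k\to+\infty$, we see that (\ref{3-3}) also holds with
$h_{0,[\tau]}(y,x)$ in place of $F_{0,k+\tau}(y,x)$. In particular
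$h_{0,[\tau]}(y,x)$ is bounded, and
\begin{equation}\label{3-4}
\big|F_{0,k+\tau}(y,x)-h_{0,[\tau]}(y,x)\big|\le8Dr_j,
\quad\forall k\ge2j+1.
\end{equation}

Now let $n\ge3$ and $j=\lfloor(n-1)/2\rfloor$, so that $j\ge1$ and
$2j+1\le n\le2j+2$. Add $u(y)$ to both terms in (\ref{3-4}), and take
the infimum over $y\in M$ and $n\le k\le2n$. Together with (\ref{3-1}),
this gives
\[
\big|U^u_n(x,\tau)-\bar u(x,[\tau])\big|\le8Dr_j\le8DCe^{2\rho}e^{-\rho n},
\quad\forall(x,\tau)\in M\times[0,1].
\]
Finally, $\bar u$ is bounded. So are $U^u_0$, $U^u_1$ and $U^u_2$,
because $L$ is bounded below and constant curves are admissible.
Enlarging the constant therefore covers $n=0,1,2$.
\hfill$\Box$

\begin{remark}
The constant depends on $u$ only through the cases $n\le2$. Moreover,
(\ref{3-4}) holds for each $k$ separately, so $T_{n+\tau}u$ itself
converges to $\bar u(\cdot,[\tau])$ at the same rate (compare
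\cite{SM,Wan}). Hyperbolicity was used only in Step 1. If the Aubry set
is any single 1-periodic orbit, then (\ref{3-4}) still holds, and
$r_j\to0$ by Lemma \ref{le2}.
\end{remark}

\end{document}
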